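\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{defn}[thrm]{Definition}
\newtheorem{co}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem*{key}{Key Words}
\newtheorem*{msc}{Mathematics Subject Classification (2020)}
\numberwithin{equation}{section}
\def\R{\operatorname{Re}}
\def\I{\operatorname{Im}}
\def\ord{\operatorname{ord}}
\def\ii{\mathrm{i}}
\def\m{\mathbf{m}}

\title{On the Positivity of the Density of Zeros of\\ Epstein Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee showed that the Epstein zeta function of a binary quadratic form of
fundamental discriminant has $CT+o(T)$ zeros up to height $T$ in each strip to
the right of the critical line. He conjectured that $C>0$ unless the strip lies
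to the right of all the zeros, and this was known for two forms. We prove the
conjecture for all principal forms, and for all but finitely many forms outside
an explicit list of families. In general it is false, and there may be
arbitrarily many zero-free strips. We give an asymptotically sharp criterion for
these strips, and an asymptotic formula for the number of forms that have one.
\end{abstract}

\begin{key}
Epstein zeta functions, zeros, zero-free strips, mean motions, trinomials.
\end{key}

\begin{msc}
11E45, 11M26, 11M41.
\end{msc}

\section{Introduction}

Let $Q(m,n)=am^2+bmn+cn^2$ have integer coefficients, with $a>0$ and
$D=b^2-4ac<0$. Its Epstein zeta function is the meromorphic continuation of
$$E(s,Q)=\sum_{(m,n)\ne(0,0)}Q(m,n)^{-s}\qquad(\R s>1).$$
Neither scaling $Q$ nor a change of variables in $GL_2(\mathbb Z)$ moves the
zeros. By a \emph{form} we therefore always mean one with
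$$\gcd(a,b,c)=1,\qquad 0\le b\le a\le c.$$
It is \emph{principal} if $a=1$. We write $N(\sigma_1,\sigma_2;T)$ for the number
of zeros in $\sigma_1<\R s<\sigma_2$, $|\I s|<T$, and $\sigma(Q)$ for the supremum
of the real parts of the zeros.

Suppose that $D$ is fundamental and that the class number $h(D)$ exceeds $1$.
Davenport and Heilbronn \cite{DH} discovered that $\sigma(Q)>1$, and Voronin
\cite{V} proved that $N(\sigma_1,\sigma_2;T)\gg T$ for $1/2<\sigma_1<\sigma_2<1$.
For the two forms of discriminant $-20$, Bombieri and Mueller \cite{BM} obtained
the same bound for $1<\sigma_1<\sigma_2<\sigma(Q)$. Lee \cite[Theorem 1.3]{L}
replaced these bounds by an asymptotic formula.

\begin{thrm}[Lee]\label{lee}
Let $D$ be fundamental, $h(D)>1$ and $1/2<\sigma_1<\sigma_2$. Then
$N(\sigma_1,\sigma_2;T)=CT+o(T)$ for some $C=C(\sigma_1,\sigma_2,Q)\ge0$. One has
$C>0$ when $\sigma_1\le1$. For $m^2+5n^2$ and $2m^2+2mn+3n^2$, one has $C>0$
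whenever $\sigma_1<\sigma(Q)$.
\end{thrm}

Inside the critical strip the error term was later sharpened by Gonek and Lee
\cite{GL} and by Lamzouri \cite{La}. We are concerned with the main term. Lee
\cite[\S\S1, 4]{L} conjectured that $C>0$ for every form whenever
$1<\sigma_1<\sigma_2<\sigma(Q)$.

Define a \emph{gap} of $Q$ to be a maximal open subinterval of $(1,\sigma(Q))$
that contains the real part of no zero. An open strip in $\R s>1$ that contains one
zero contains $\gg T$ zeros up to height $T$, so the conjecture says that no form
has a gap. Bombieri and Ghosh \cite[p.~230]{BG} proposed the analogous statement
for linear combinations of $L$-functions, and Righetti \cite{Ri} disproved that by
constructing combinations with any prescribed number of zero-free strips. His
construction chooses the coefficients of the combination, so it does not decide the
question for $E(s,Q)$, whose coefficients are dictated by the class group.

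We show that the answer is governed by the three smallest values of $Q$ at
primitive vectors. These are $a\le c\le d$, where $d=a-b+c$.

\begin{defn}
Let $0\le j\le k$ be coprime integers. The form $Q$ is \emph{trinomial of type
$(j,k)$} if there are coprime positive integers $u<v$ with
$$a=u^k,\qquad c=u^{k-j}v^j,\qquad d=v^k.$$
\end{defn}

Since $\gcd(a,c,d)=1$, a form other than $m^2+mn+n^2$ is trinomial exactly when
$c/a$ and $d/a$ are multiplicatively dependent. Our main theorem extends the last
assertion of Theorem \ref{lee} from two forms to almost all forms. From now on
$D$ need not be fundamental unless we say so.

\begin{thrm}\label{main}
There is an absolute constant $D_0$ with the following property. Suppose that $Q$
is principal, or that $Q$ is not trinomial and $|D|>D_0$. Then $Q$ has no gap.
In particular, if $D$ is fundamental and $h(D)>1$, then for all
$1/2<\sigma_1<\sigma_2$ the constant in Theorem \ref{lee} satisfies
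$$C(\sigma_1,\sigma_2,Q)>0\quad\text{if and only if}\quad\sigma_1<\sigma(Q).$$
\end{thrm}

Trinomial forms behave differently. Let $q_1\le q_2\le\cdots$ be the values of $Q$
at the primitive vectors, taken up to sign, so that $(q_1,q_2,q_3)=(a,c,d)$. For a
trinomial form and $\sigma>1$, put $P(x)=1+x^j+x^k$, $r=(u/v)^\sigma$ and
$$M=\min_{|x|=r}|P(x)|,\qquad R=\sum_{i\ge4}(a/q_i)^\sigma,$$
and let $z$ be the number of zeros of $P$ in $|x|<r$.

\begin{thrm}\label{tri}
Let $Q$ be trinomial and $\sigma>1$.
\begin{itemize}
\item[\rm(i)] If $z\ge1$ and $M>R$, then $\sigma$ lies in a gap, and
$$N(\sigma,\infty;T)=\frac{z\log(v/u)}{\pi}\,T+O(1).$$
\item[\rm(ii)] Let $\epsilon>0$. If $\sigma$ lies in a gap and $|D|$ exceeds a
constant depending only on $\epsilon$, then $z\ge1$ and $M\ge(1-\epsilon)R$.
\end{itemize}
\end{thrm}

This disproves the conjecture, and shows which families contain infinitely many
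counterexamples.

\begin{co}\label{examples}
\begin{itemize}
\item[\rm(i)] If $a<c\le6a/5$, then the point $3$ lies in a gap of
$am^2+amn+cn^2$. These forms include $5m^2+5mn+6n^2$, with $D=-95$, and infinitely
many others of fundamental discriminant.
\item[\rm(ii)] Infinitely many forms of type $(j,k)$ have a gap if and only if
$(j,k)$ is neither $(0,1)$ nor $(1,2)$.
\item[\rm(iii)] For each $g\ge1$, infinitely many forms have at least $g$ gaps.
\end{itemize}
\end{co}

There are $\asymp x^{3/2}$ forms with $|D|\le x$, and we can count the
counterexamples among them.

\begin{co}\label{count}
As $x\to\infty$, the number of forms with $|D|\le x$ that have a gap is asymptotic
to
$$\frac{3x}{4\pi^2}\log\frac{4\kappa-1}{3},$$
where $\kappa\in[6/5,2]$ is the constant defined in \eqref{kappa}.
\end{co}

We have not computed $D_0$, and we do not know whether the condition $|D|>D_0$ can
be dropped. The discriminants in Corollary \ref{examples}(iii) are not claimed to be
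fundamental.

In \S2 we attach to each gap a rational number $\nu>a$, which must lie in the
affine hull of any set of values $q_i$ that carries more than half of
$\sum q_i^{-\sigma}$. Principal forms are treated in \S3.1 by a positivity argument.
In \S3.2 we exclude gaps near $1$, uniformly in $Q$. In \S3.3 we complete the proof
of Theorem \ref{main} by finding a heavy set of values whose affine hull misses
$\nu$. Theorem \ref{tri} is proved in \S3.4, and the corollaries in \S4.

\section{Preliminaries}

Let $\m_1,\m_2,\dots$ be the primitive vectors up to sign, with $Q(\m_i)=q_i$. Since
\begin{equation}\label{lower}
Q(m,n)\ge(a-b/2)m^2+(c-b/2)n^2\ge\tfrac12(am^2+cn^2),
\end{equation}
we may take $\m_1=(1,0)$, $\m_2=(0,1)$ and $\m_3=(1,-1)$. We have
$E(s,Q)=2\zeta(2s)Z(s)$ with $Z(s)=\sum_iq_i^{-s}$, so $E$ and $Z$ have the same
zeros in $\R s>1$.

Let $\Omega$ be the group of homomorphisms from $\mathbb Q_{>0}$ to the unit circle.
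It is a product of circles indexed by the primes, so it is compact and connected. We
give it the Haar probability measure. For $\sigma>1$ and $X\in\Omega$, put
$$w_i=(a/q_i)^\sigma,\qquad F(X)=\sum_{i\ge1}w_iX(q_i).$$
Thus $1=w_1\ge w_2\ge\cdots$. We call $\sigma$ \emph{free} if $F$ has no zero on
$\Omega$. The free points form an open set, and $Z$ does not vanish on the
corresponding vertical lines.

The first two lemmas belong to the classical theory of almost periodic functions;
see Jessen and Tornehave \cite{JT}, and also \cite[\S4]{L}.

\begin{lemma}\label{bohr}
If $1\le\sigma_1<\sigma<\sigma_2$ and $\sigma$ is not free, then
$N(\sigma_1,\sigma_2;T)\gg T$ for large $T$. Hence the gaps are the connected
components of the set of free points in $(1,\sigma(Q))$.
\end{lemma}

\begin{proof}
Let $F(X)=0$. The function $Z_X(s)=\sum X(q_i)q_i^{-s}$ vanishes at $\sigma$, but not
identically. Take a small circle about $\sigma$, inside the strip, on which
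$Z_X\ne0$. By the Kronecker--Weyl theorem, the characters $n\mapsto n^{-\ii\tau}$
are equidistributed in $\Omega$. So $|Z(s+\ii\tau)-Z_X(s)|<|Z_X(s)|$ on the circle for
a set of $\tau$ of positive lower density. Rouch\'e's theorem gives a zero of $Z$
near $\sigma+\ii\tau$ for each such $\tau$.
\end{proof}

Let $\sigma$ be free. A long partial sum of $F$ differs from $F$ by less than
$\frac12\min|F|$ and involves finitely many primes. On a torus of finite dimension, a
continuous function without zeros is a character times the exponential of a
continuous function. Hence
\begin{equation}\label{order}
F(X)=X(\nu)e^{G(X)}
\end{equation}
with $\nu\in\mathbb Q_{>0}$ and $G$ continuous. If $\ell:\mathbb Q_{>0}\to\mathbb Z$
is a homomorphism and $X\in\Omega$, then
\begin{equation}\label{wind}
\text{the loop }\theta\mapsto F(Xe^{\ii\theta\ell}),\ 0\le\theta\le2\pi,
\text{ has winding number }\ell(\nu).
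\end{equation}
In particular $\nu$ is unique. We call it the \emph{order} of $\sigma$. It is the
analogue of the order of a component of the complement of an amoeba \cite{FPT}.

\begin{lemma}\label{mean}
If $\sigma$ is free of order $\nu$, then
$$N(\sigma,\infty;T)=\frac T\pi\log\frac\nu a+O(1).$$
Consequently $\sigma$ lies in a gap if and only if $\nu>a$, and points of the same
gap have the same order.
\end{lemma}

\begin{proof}
By \eqref{order}, $\arg Z(\sigma+\ii\tau)=-\tau\log\nu+O(1)$. All large $\sigma$ are
free of order $a$. The function $a^sZ(s)$ is bounded in $\R s\ge(1+\sigma)/2$ and
tends to a positive integer as $\R s\to\infty$. By the usual application of Jensen's
formula \cite[\S9.4]{Ti}, its argument changes by $O(1)$ along the horizontal sides
of a rectangle of fixed width. The argument principle gives the formula, and the
rest follows from Lemma \ref{bohr}.
\end{proof}

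We identify a positive rational $q$ with the vector $(\ord_pq)_p$. Linear
independence, affine independence and affine hulls always refer to these vectors.

\begin{lemma}\label{major}
Let $\sigma$ be free of order $\nu$, and let $I$ be a finite set of indices with
$\sum_{i\in I}w_i>\sum_{i\notin I}w_i$. Then $\nu$ lies in the affine hull of
$\{q_i:i\in I\}$.
\end{lemma}

\begin{proof}
Otherwise some homomorphism $\ell:\mathbb Q_{>0}\to\mathbb Z$ takes one value $e$ at
all $q_i$ with $i\in I$, while $\ell(\nu)\ne e$. But then
$\R\big(e^{-\ii e\theta}F(e^{\ii\theta\ell})\big)>0$ for all $\theta$, contrary to
\eqref{wind}.
\end{proof}

The next lemma contains the arithmetic that we need about the values $q_i$.

\begin{lemma}\label{gcd}
For distinct indices $h,i,j$, the number $\gcd(q_h,q_i,q_j)$ divides
$$\Delta_{hij}=\det(\m_h,\m_i)\det(\m_i,\m_j)\det(\m_j,\m_h)\ne0.$$
For distinct indices $h,i,j,l$ there is a relation
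\begin{equation}\label{four}
\lambda_hq_h+\lambda_iq_i+\lambda_jq_j+\lambda_lq_l=0
\end{equation}
in which each coefficient is $\pm\Delta$ of the other three indices.
\end{lemma}

\begin{proof}
The linear map $(a,b,c)\mapsto(q_h,q_i,q_j)$ has a homogeneous Vandermonde matrix,
with determinant $\pm\Delta_{hij}$. Both assertions follow from Cramer's rule, the
first because $\gcd(a,b,c)=1$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{tri}}

\subsection{Principal forms}

Let $a=1$. Then $Q$ is the norm form of the order $\mathcal O$ of discriminant $D$
in $\mathbb K=\mathbb Q(\sqrt D)$. Each class in the group
$\Gamma=\mathbb K^\times/\mathbb Q^\times$ contains a primitive element $\alpha$ of
$\mathcal O$, unique up to sign. Hence $F$ is a sum over $\Gamma$. Let $e_p$ be the
function on $\Gamma$ given by the $p$-adic order of the norm of $\alpha$.

Put $\mathcal O_p=\mathcal O\otimes\mathbb Z_p$. The function $e_p$ factors through
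the discrete group
$\Gamma_p=(\mathbb K\otimes\mathbb Q_p)^\times/\mathbb Q_p^\times\mathcal O_p^\times$,
whose elements correspond to the $\mathcal O_p^\times$-orbits of elements of
$\mathcal O_p\setminus p\mathcal O_p$ with nonzero norm. On $\Gamma_p$ it vanishes
only at the identity, and conjugation shows that $e_p(\gamma^{-1})=e_p(\gamma)$. We
claim that
\begin{equation}\label{local}
\R\sum_{\gamma\in\Gamma_p}y^{e_p(\gamma)}\chi(\gamma)\ge\frac13
\qquad(y\in\mathbb C,\ |y|\le1/p)
\end{equation}
for every character $\chi$ of $\Gamma_p$.

If $(\frac Dp)=1$, then $\mathcal O_p\cong\mathbb Z_p^2$, $\Gamma_p\cong\mathbb Z$ and
$e_p(n)=|n|$. With $\omega=\chi(1)$ the sum equals
$$\frac12\left(\frac{1+y\omega}{1-y\omega}
+\frac{1+y\bar\omega}{1-y\bar\omega}\right),$$
whose real part is at least $(1-|y|)/(1+|y|)\ge1/3$. If $(\frac Dp)\ne1$, then
$\mathcal O_p/p\mathcal O_p$ has at least $p^2-p$ units. The orbit corresponding to
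$\gamma$ has $p^{-e_p(\gamma)}$ times the additive measure of $\mathcal O_p^\times$.
Thus $\sum_\gamma p^{-e_p(\gamma)}\le(p^2-1)/(p^2-p)=1+1/p$, and the left side of
\eqref{local} is at least $1-1/p$. This proves the claim.

Since $e_p$ is even, the left side of \eqref{local} is the Fourier transform of
$\R y^{e_p}$. Therefore both $\R y^{e_p}$ and
$\R y^{e_p}-\frac13\mathbf 1_{e_p=0}$ are positive definite on $\Gamma_p$, and so on
$\Gamma$. Products and pointwise limits preserve this property. Hence
$$\Big(\R\,(p^{-\sigma}e^{\ii\theta})^{e_p}-\tfrac13\mathbf 1_{e_p=0}\Big)
\prod_{p'\ne p}(p')^{-\sigma e_{p'}}$$
is a summable positive definite function on $\Gamma$, and its sum is nonnegative.
That is,
$$\R F(e^{\ii\theta\ord_p})\ge\frac13\sum_{p\nmid q_i}w_i>0.$$
If $\sigma$ is free, \eqref{wind} now gives $\ord_p\nu=0$ for all $p$. So $\nu=1=a$,
and $Q$ has no gap by Lemma \ref{mean}.

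\subsection{Strips near the line $\R s=1$}

Implied constants in this subsection are absolute.

\begin{prop}\label{near}
There is an absolute $\delta\in(0,1/2]$ such that no gap of any form meets
$(1,1+\delta]$.
\end{prop}

\begin{proof}
Let $\sigma=1+\eta\le3/2$. For a lattice $\Lambda\subset\mathbb Z^2$ with basis
$(\alpha,0),(\beta,\gamma)$, where $\alpha,\gamma\ge1$, let $S(\Lambda)$ be the sum of
$Q(m,n)^{-\sigma}$ over the $(m,n)\in\Lambda$ with $n\ge1$. By \eqref{lower},
$$V=\int_{-\infty}^\infty Q(x,1)^{-\sigma}dx\asymp(c/a)^{1/2}c^{-\sigma}.$$
Since $Q(x,n)^{-\sigma}$ is unimodal in $x$, each multiple $n$ of $\gamma$
contributes $V\alpha^{-1}n^{1-2\sigma}+O(c^{-\sigma}n^{-2})$. Also
$\gamma^{-1-2\eta}=\gamma^{-1}+O(\eta)$, so that
\begin{equation}\label{lattice}
S(\Lambda)=V\zeta(1+2\eta)\big([\mathbb Z^2:\Lambda]^{-1}+O(\eta)\big).
\end{equation}
For $\Lambda=\mathbb Z^2$, the $n$th row is $\asymp Vn^{1-2\sigma}$. Hence
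\begin{equation}\label{W}
W:=\sum_{i\ge2}w_i=\frac{a^\sigma S(\mathbb Z^2)}{\zeta(2\sigma)}
\asymp\frac1\eta\Big(\frac ac\Big)^{\sigma-1/2}.
\end{equation}

Give each index $i\ge2$ the probability $w_i/W$. A point of
$\mathbb P^1(\mathbb Z/p^h\mathbb Z)$, where $h\ge1$, corresponds to a lattice
$\Lambda$ of index $p^h$, and $\Lambda\cap p\mathbb Z^2$ has index $p^{h+1}$. By
\eqref{lattice}, the probability that $\m_i$ reduces to this point is
\begin{equation}\label{equi}
\frac{S(\Lambda)-S(\Lambda\cap p\mathbb Z^2)}{S(\mathbb Z^2)-S(p\mathbb Z^2)}
=\frac1{p^{h-1}(p+1)}+O(\eta).
\end{equation}
Let $\mu_h$ be the probability that $\ord_pq_i=h$, and let $H$ be a large integer.
By Lemma \ref{gcd}, the $\m_i$ with $p^{3H}\mid q_i$ reduce to at most two points
modulo $p^H$. Thus
\begin{equation}\label{tight}
\sum_{h\ge3H}\mu_h\ll2^{-H}+\eta.
\end{equation}
We fix $H$ large enough, and then $\delta$ small enough, for what follows. Let
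$\eta\le\delta$, and let $\sigma$ be free of order $\nu$. We must show that $\nu\le a$.

Suppose first that $W>10$. If $(\frac Dp)\ne1$, then $Q$ has at most one zero in
$\mathbb P^1(\mathbb F_p)$, so $\mu_0\ge2/3-O(\eta)$. If $(\frac Dp)=1$, then $Q$ has
exactly two projective zeros modulo each $p^h$, and \eqref{equi} and \eqref{tight}
give
$$\sum_h\mu_he^{\ii h\theta}
=\frac{p-1}{p+1}\cdot\frac{p+e^{\ii\theta}}{p-e^{\ii\theta}}+O(H\eta+2^{-H}).$$
The main term has real part at least $(p-1)^2/(p+1)^2\ge1/9$. In both cases
$\R\sum_h\mu_he^{\ii h\theta}\ge1/10$. Hence
$\R F(e^{\ii\theta\ord_p})\ge W/10-1>0$ for all $p$ and $\theta$, and $\nu=1$.

Now suppose that $W\le10$. A number $q\ge c$ has $O(\sqrt{q/c})$ representations by
$Q$, because $n\ll\sqrt{q/c}$ and each $n$ allows at most two $m$. By \eqref{W}, the
indices $i\ge2$ with $q_i=q$ therefore have total weight
$\ll(a/c)^\sigma\ll\eta$. Fix $p$ and put
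$$A_h(X)=\sum_{i\ge2,\ \ord_pq_i=h}w_iX(q_i).$$
Orthogonality gives $\int_\Omega|A_h|^2\ll\eta W\ll\eta$. With \eqref{tight} we get
$$\int_\Omega\sum_h|A_h|\ll H\sqrt\eta+2^{-H}.$$
So $\sum_h|A_h(X)|<1$ for some $X$. The numbers $|A_h|$ are constant along the loop
$Xe^{\ii\theta\ord_p}$, so the first term of $F$ dominates on the whole loop. Hence
$\ord_p\nu=\ord_pa$ for every $p$, and $\nu=a$.
\end{proof}

Suppose that $\sigma$ lies in a gap of $Q$. Then $\sigma>1+\delta$, and $W\ge1$ by
Lemma \ref{major} with $I=\{1\}$. As $W$ decreases with $\sigma$, the estimate
\eqref{W} at $1+\delta$ shows that $c\ll a$. Therefore $Q(m,n)\asymp a(m^2+n^2)$, and
\begin{equation}\label{shape}
|D|\asymp a^2,\qquad q_i\asymp ai,\qquad |\m_i|\ll\sqrt i,\qquad
\frac{w_i}{w_n}\le\Big(\frac{q_n}{q_i}\Big)^{1+\delta}
\ll\Big(\frac ni\Big)^{1+\delta}\quad(i\ge n).
\end{equation}

In the next two subsections we consider an infinite sequence of distinct forms $Q$,
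each with a point $\sigma$ in a gap. Along it $a\to\infty$, while $\sigma$ need not be
bounded. We pass to subsequences freely, and our assertions refer to all
sufficiently late terms.

\subsection{Forms that are not trinomial}

Suppose that there is such a sequence of forms that are not trinomial. Then
$q_1,q_2,q_3$ are affinely independent, and in particular distinct. We shall reach a
contradiction, which will finish the proof of Theorem \ref{main}.

Using \eqref{shape}, choose absolute constants $K_1\ge11$, $L\ge2$ and $K\ge K_1$, in
this order, so that $w_i\le w_{11}/2$ for $i>K_1$, the coefficients of \eqref{four}
are at most $L$ in absolute value when all four indices are at most $K_1$, and
$\sum_{i>K}w_i<w_{11}/L$. In this subsection all indices lie in $[1,K]$. By Lemma
\ref{major} it suffices to find a set $I$ of indices such that $\nu$ is outside the
affine hull of $\{q_i:i\in I\}$ and
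\begin{equation}\label{goal}
\Sigma(I):=\sum_{i\in I}w_i-\sum_{i\le K,\ i\notin I}w_i\ge\frac{w_{11}}L.
\end{equation}

We begin by describing the multiplicative relations among $q_1,\dots,q_K$. Assign to
each prime $p$ an ordered pair $(i,j)$ of distinct indices such that
$\ord_pq_i\ge\ord_pq_j\ge\ord_pq_h$ for all other $h$. Let $\mathcal P_{ij}$ be the set
of primes assigned to $(i,j)$, and put
$$\ell_{ij}(q)=\frac1{\log a}\sum_{p\in\mathcal P_{ij}}\ord_p(q)\log p.$$
By Lemma \ref{gcd} and \eqref{shape}, any three of our values have a bounded
greatest common divisor. So $\ell_{ij}(q_h)\to0$ for $h\ne i,j$. We may assume that
$\ell_{ij}(q_i)\to\alpha_{ij}$ and $\ell_{ij}(q_j)\to\beta_{ij}$, where
$\alpha_{ij}\ge\beta_{ij}\ge0$. Then
\begin{equation}\label{rows}
\sum_{j\ne i}(\alpha_{ij}+\beta_{ji})=1,\qquad
\gcd(q_i,q_j)=a^{g_{ij}+o(1)}\quad\text{with }g_{ij}=\beta_{ij}+\beta_{ji}.
\end{equation}
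Form a graph on the indices by joining $i$ and $j$ when $g_{ij}>0$. Call $\{i,j\}$ a
\emph{twin pair} if $g_{ij}=1$. By \eqref{rows}, a twin pair is a connected component.
Let $J$ be obtained from $[1,K]$ by deleting the largest index of each twin pair, and
of each component with at least three elements.

\begin{lemma}\label{null}
If $x\in\mathbb R^K$ is supported on $J$ and $\alpha_{ij}x_i+\beta_{ij}x_j=0$ for all
$i\ne j$, then $x=0$. Hence the $q_i$ with $i\in J$ are linearly independent.
\end{lemma}

\begin{proof}
If $g_{ij}>0$, one of the two equations for $x_i,x_j$ has both coefficients positive.
So the support of $x$ is a union of components. Let $\mathcal C$ be one of them. If
$i\in\mathcal C$ and $j\notin\mathcal C$, then $\beta_{ij}=\beta_{ji}=0$, and the
equation gives $\alpha_{ij}=0$. The sum in \eqref{rows} may thus be restricted to
$j\in\mathcal C$, and $|\mathcal C|\ge2$. If $\mathcal C=\{i,j\}$, adding the two
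equations gives $x_i+x_j=0$. Then $\alpha_{ij}=\beta_{ij}$, so $g_{ij}=1$. In every
case $\mathcal C\not\subset J$, which proves that $x=0$. If the $q_i$ with $i\in J$
were dependent infinitely often, we could normalize a relation to have length one,
apply each $\ell_{ij}$, and pass to a limit to obtain a nonzero $x$.
\end{proof}

\begin{lemma}\label{twins}
Let $\{i,j\}$ be a twin pair, and let $h,l$ be two other indices with $g_{hl}>0$.
Then in \eqref{four} we have
$\lambda_iq_i+\lambda_jq_j=\lambda_hq_h+\lambda_lq_l=0$, and $\{h,l\}$ is also a twin
pair.
\end{lemma}

\begin{proof}
The integer $\lambda_iq_i+\lambda_jq_j=-\lambda_hq_h-\lambda_lq_l$ is $O(a)$. It is
divisible by $\gcd(q_i,q_j)$ and by $\gcd(q_h,q_l)$, whose least common multiple is
$a^{1+g_{hl}+o(1)}$. So it vanishes. Then $q_h/q_l$ has bounded numerator and
denominator, and $g_{hl}=1$.
\end{proof}

\medskip\noindent\textit{Case 1: there is at most one twin pair.}
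If there is one, Lemma \ref{twins} shows that $J$ omits just one index. If there is
none, each omitted index is the largest in a component with at least three elements.
Either way, $|J\cap[1,n]|\ge2n/3$ for $3\le n\le K$.

We construct $I$ greedily. Run through $i=1,\dots,K$, and admit $i$ unless doing so
would bring $\nu$ into the affine hull of the admitted values. Since $\nu\ne a$, the
index $1$ is admitted. A rejected value lies in the affine hull of $\nu$ and the
values admitted before it. So at most $|I\cap[1,n]|+1$ of $q_1,\dots,q_n$ can be
affinely independent.

Put $s_n=2|I\cap[1,n]|-n$. We have $s_1,s_2\ge0$, and $s_3\ge1$ because $q_1,q_2,q_3$
are affinely independent. For $n\ge4$, Lemma \ref{null} gives
$$s_n\ge2\lceil2n/3\rceil-2-n.$$
The right side is nonnegative, and is at least $1$ for $n\ge7$. By partial summation,
$$\Sigma(I)=\sum_{n<K}s_n(w_n-w_{n+1})+s_Kw_K\ge w_7,$$
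and \eqref{goal} holds.

\medskip\noindent\textit{Case 2: there are at least two twin pairs.}
By Lemma \ref{twins}, every component is a single index or a twin pair, and $J$
consists of the first indices of the components. The same lemma shows that the ratio
of the values in a twin pair lies in a finite set, so we may assume that it is
constant along the sequence. Call the pair \emph{equal} if this ratio is $1$, and
\emph{unequal} otherwise. Among the unequal pairs $i<j$, if there are any, let
$i_0<j_0$ be the one with least $j_0$. Let $J'$ consist of $J$, the second indices of
the equal pairs, and $j_0$. If $j_0$ does not exist, references to it are to be
omitted, and $n<j_0$ is understood to hold for all $n$.

We claim that the distinct values $q_i$ with $i\in J'$ are affinely independent.
Otherwise Lemma \ref{null} gives
$$q_{j_0}/q_{i_0}=\prod_{i\in J}q_i^{x_i},\qquad\sum_{i\in J}x_i=0.$$
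The left side is a fixed rational number, so each $\ell_{ij}$ tends to $0$ on it. If
$\|x\|$ did not tend to $0$, a limit of $x/\|x\|$ would contradict Lemma \ref{null}.
Thus $x\to0$, and $\log(q_{j_0}/q_{i_0})=\sum x_i\log(q_i/a)\to0$. This is false, and
the claim follows.

If $\nu$ lies in the affine hull of these values, then since $\nu\ne a$ it has a
nonzero barycentric coordinate at some $q_h\ne a$ with $h\in J'$. If it does not,
take any $h\in J'$ with $q_h\ne a$. Put $I=\{i\in J':q_i\ne q_h\}$. The affine hull of
$\{q_i:i\in I\}$ misses $\nu$.

Give the indices in $I$ the sign $+1$ and the others the sign $-1$. Let $U$ be the
union of the components of $1$, $2$, $h$ and $j_0$. We check that the sum of the signs
over $U\cap[1,n]$ is nonnegative for every $n$.

If $n<j_0$, then $[1,n]\subset J'$, so only indices with value $q_h$ have sign $-1$.
There are at most two of them. One is balanced by the index $1$. If there are two,
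both are at least $3$, because $q_1<q_2<q_3$, and they are balanced by $1$ and $2$.

If $n\ge j_0$, each component not containing $h$ contributes at least $0$. If
$h\in\{i_0,j_0\}$, that pair contributes $0$. Otherwise it contributes $2$, and the
component of $h$ contributes at least $-2$.

By partial summation, the contribution of $U$ to $\Sigma(I)$ is nonnegative. A
component outside $U$ with first index $i$ contributes $w_i$ if it is a single index,
$2w_i$ if it is an equal pair, and $w_i-w_j\ge0$ if it is an unequal pair $\{i,j\}$.
Since $|U|\le8$, there are two components outside $U$ with first index at most $11$.
One of them contributes at least $w_{11}/2$, unless both are unequal pairs inside
$[1,K_1]$. In that event we apply Lemma \ref{twins} to these two pairs. For either of
them it gives $q_i/q_j=|\lambda_j/\lambda_i|\le1-1/L$, and so $w_i-w_j\ge w_{11}/L$.
This proves \eqref{goal}, and Theorem \ref{main} follows. Its last assertion comes
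from Lemma \ref{bohr} and Theorem \ref{lee}.

\subsection{Trinomial forms}

Let $Q$ have type $(j,k)$, and put $t=v/u$. Then $w_2=r^j$, $w_3=r^k$ and
$$F=A+B,\qquad A(X)=X(a)P(rX(t)),\qquad B(X)=\sum_{i\ge4}w_iX(q_i).$$
We have $|A|\ge M$ and $|B|\le R$. If $M>0$, then $A(X)$ is $X(at^z)$ times the
exponential of a continuous function. So if $M>R$, then $\sigma$ is free of order
$at^z$, and Theorem \ref{tri}(i) follows from Lemma \ref{mean}.

For part (ii), fix $\epsilon\in(0,1/2]$ and take a sequence of trinomial forms as at
the end of \S3.2. Their types may vary. It suffices to prove the conclusion for all
late terms. Put $\eta=\epsilon w_4/2$, so that $\eta\le w_4/4\le w_3/4$. By
\eqref{shape} there is $K$, depending only on $\epsilon$, with
$\sum_{i>K}w_i\le\eta/4$.

We first show that $X(a)$ and $X(t)$ can be moved while $B$ hardly changes. Since
$(1+1/u)^k\le d/a\ll1$ and $u^k=a\to\infty$, both $u$ and $v$ tend to infinity. So do
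the largest prime power $p^e$ dividing $u$ and the largest prime power $(p')^{e'}$
dividing $v$. Put $\ell=\ord_p/e$ and $\ell'=\ord_{p'}/e'$. We have
$$Q(m,n)=m(m+n)u^k+n(m+n)u^{k-j}v^j-mn\,v^k.$$
Modulo $u$ this is $-mn\,v^k$ if $j<k$, and $n^2v^k$ if $j=k$. Modulo $v$ it is
$m(m+n)u^k$ if $j>0$, and $(m+n)^2u^k$ if $j=0$. For $4\le i\le K$ the vector
$\m_i=(m,n)$ is bounded and $mn(m+n)\ne0$. Hence $\gcd(q_i,uv)$ is bounded, and
$\ell(q_i),\ell'(q_i)\to0$.

For $X\in\Omega$ write $X(t)=e^{\ii\theta_0}$ with $0\le\theta_0<2\pi$, and define
$$X_{\phi,\theta}=X\exp\big(\ii\phi\ell+\ii(\phi+\theta-\theta_0)\ell'\big)
\qquad(|\phi|\le4\pi,\ 0\le\theta\le2\pi).$$
Then $X_{\phi,\theta}(t)=e^{\ii\theta}$ and, uniformly in $X$, $\phi$ and $\theta$,
\begin{equation}\label{move}
A(X_{\phi,\theta})=X(a)e^{\ii k\phi}P(re^{\ii\theta}),\qquad
|B(X_{\phi,\theta})-B(X)|\le\eta.
\end{equation}
On a subinterval of $[0,2\pi]$ where $P(re^{\ii\theta})\ne0$, the argument of each
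linear factor of $P$ changes by at most $2\pi$, so that of $P$ changes by at most
$2\pi k$. On such an interval we can therefore choose a continuous $\phi(\theta)$,
with $|\phi(\theta)|\le3\pi$, for which $A(X_{\phi(\theta),\theta})$ has any prescribed
constant argument.

\begin{lemma}\label{omit}
The function $|B|$ takes no value in $(M+2\eta,\,P(r)-2\eta)$.
\end{lemma}

\begin{proof}
Suppose that $\beta=|B(X)|$ lies in this interval. Let $\theta_1$ be the last point of
$[0,2\pi]$ at which $|P(re^{\ii\theta})|=\beta-2\eta$. On $[\theta_1,2\pi]$ choose
$\phi(\theta)$ so that $A$ has the argument of $-B(X)$. For $|\xi|\le\pi/2$,
\eqref{move} shows that $F(X_{\phi(\theta)+\xi/k,\theta})$ is within $\eta$ of
$$-\frac{B(X)}\beta\big(|P(re^{\ii\theta})|e^{\ii\xi}-\beta\big).$$
Let $(\theta,\xi)$ run around the boundary of
$[\theta_1,2\pi]\times[-\pi/2,\pi/2]$. Then $|P|e^{\ii\xi}$ describes two semicircles,
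of radii $\beta-2\eta$ and $P(r)>\beta+2\eta$, joined along the imaginary axis. This
curve winds once around $\beta$ and stays at distance at least $2\eta$ from it. Hence
$F$ vanishes at a point of the rectangle, although $\sigma$ is free.
\end{proof}

The interval in Lemma \ref{omit} is not empty. Indeed, a point with $x^k=-r^k$ gives
$M\le1-w_3+w_2$, so that
\begin{equation}\label{width}
P(r)-M\ge2w_3\ge8\eta.
\end{equation}

Next we show that $|B|$ is somewhere less than $P(r)-2\eta$. For $m,n\ge1$ we have
$Q(m,n)^2\ge4ac\,m^2n^2$ and, by \eqref{lower}, $Q(m,-n)^2\ge ac\,m^2n^2$. Also
$Q(2,-1)^2\ge(2a+c)^2\ge8ac$. The sum of $(mn)^{-2}$ over coprime $m,n\ge1$ is
$\zeta(2)^2/\zeta(4)=5/2$. Omitting the vector $(1,-1)$, we obtain
$$\sum_{i\ge4}\frac{ac}{q_i^2}\le\frac58+\Big(\frac52-1-\frac14+\frac18\Big)=2.$$
As $w_i^2=w_2(ac/q_i^2)^\sigma$, it follows that $\sum_{i\ge4}w_i^2\le2w_2$. By Lemma
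\ref{gcd}, no three of $q_4,\dots,q_K$ are equal. So the mean square of
$\sum_{i=4}^Kw_iX(q_i)$ over $\Omega$ is at most $4w_2$, and
$$\min|B|\le2\sqrt{w_2}+\eta\le1+w_2+\eta=P(r)-w_3+\eta<P(r)-2\eta.$$
Since $\Omega$ is connected, Lemma \ref{omit} now forces $|B|\le M+2\eta$ everywhere.
At the trivial character this reads
$$M\ge R-2\eta\ge(1-\epsilon)R.$$

It remains to prove that $z\ge1$. We now know that $M\ge2\eta$ and, by \eqref{width},
that $P(r)>R$. Lemma \ref{major} with $I=\{1,2,3\}$ gives $\nu=at^y$ for some rational
$y$, and $y>0$ by Lemma \ref{mean}. Thus $F/A$ is $X(t^{y-z})$ times the exponential
of a bounded continuous function.

Start from any $X$ with $X(t)=1$, so that $X=X_{0,0}$. Choose $\phi(\theta)$ on
$[0,2\pi]$ so that $A(X_{\phi(\theta),\theta})$ has the argument of $B(X)$, or any
fixed argument if $B(X)=0$. Move first from $X_{0,0}$ to $X_{\phi(0),0}$, keeping
$\theta=0$. On this path $|A|=P(r)>|B|$, so $\R(F/A)>0$. Then follow
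$X_{\phi(\theta),\theta}$ for $0\le\theta\le2\pi$. Here \eqref{move} gives
$\R(F/A)\ge1-\eta/M>0$. We arrive at another character with value $1$ at $t$, and that
value has made one full turn.

Repeating this, we get a path along which $\arg X(t)$ is unbounded while $\arg(F/A)$
stays bounded. Hence $z=y>0$. This completes the proof of Theorem \ref{tri}.

\section{Epstein zeta functions with zero-free strips}

Let $Q_0(m,n)=m^2+mn+n^2$. It equals $1$ at $\m_1,\m_2,\m_3$, and is at least $3$ at
every other $\m_i$.

\begin{proof}[Proof of Corollary \ref{examples}]
(i) The form has type $(1,1)$, so $P(x)=1+2x$. At $\sigma=3$ we have $z=1$ and
$M\ge2(5/6)^3-1=17/108>0.15$. On the other hand $Q\ge aQ_0$, and the Euler product
for $Q_0$ gives
$$R\le3\Big(1+\frac1{27}\Big)\prod_{p\equiv1\,(3)}\frac{1+p^{-3}}{1-p^{-3}}-3<0.14.$$
Here we used
$\sum_{p\equiv1\,(3)}p^{-3}\le7^{-3}+13^{-3}+\frac16\int_{13}^\infty x^{-3}dx<0.004$.
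So Theorem \ref{tri}(i) applies. For $c=a+1$ with $a\ge5$ odd, we have $D=-a(3a+4)$.
The two factors are coprime, and each is squarefree for a proportion at least
$8/\pi^2>1/2$ of the odd $a$. Thus $D$ is infinitely often squarefree, and hence
fundamental.

For (ii) and (iii), fix a type $(j,k)$. Every coprime pair $u<v$ with $(v/u)^k\le2$
defines a form of this type, with $b=a+c-d$. Suppose that $P$ has zeros of $g$
different moduli in $(0,1)$. We claim that the form has at least $g$ gaps once $v/u$
is close enough to $1$.

To see this, fix radii $r_1<\dots<r_g<1$ such that $P$ has no zeros on the
corresponding circles, and the numbers of zeros inside satisfy
$1\le z_1<\dots<z_g$. Define $\sigma_n$ by $(u/v)^{\sigma_n}=r_n$. As $v/u\to1$ we have
$\sigma_n\to\infty$ and $Q/a\to Q_0$, so eventually $Q\ge aQ_0/2$. At $\sigma_n$ the
number $M>0$ is fixed, while $R\le\sum_{i\ge4}(Q_0(\m_i)/2)^{-\sigma_n}\to0$. By \S3.4,
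$\sigma_n$ is free of order $a(v/u)^{z_n}$. The claim follows from Lemma \ref{mean}.

(ii) The polynomials $2+x$ and $1+x+x^2$ have no zeros in $|x|<1$. So Theorem
\ref{tri}(ii) disposes of the types $(0,1)$ and $(1,2)$. Type $(1,1)$ is covered by (i).
For any other type, $0<j<k$ and $k\ge3$. If $P(x)=0$ and $|x|=1$, then $x^j$ and $x^k$
are the two primitive cube roots of unity. Hence $x^3=1$ and
$xP'(x)=jx^j+kx^k\ne0$. So at most two zeros, counted with multiplicity, lie on the
unit circle. The product of all the zeros has modulus $1$, so one lies inside, and the
claim applies.

(iii) Take $k=3g$ and $j=k-1$, so that $P(x)=1+x^{k-1}(1+x)$. We locate zeros by the
classical triangle construction for trinomials (compare Bohl \cite{Bo}). Define
$\rho_0\in(0,1)$ by $\rho_0^{k-1}(1+\rho_0)=1$. For $\rho_0\le\rho\le1$ there is a
unique $x=x(\rho)$ with
$$|x|=\rho,\qquad|1+x|=\rho^{1-k},\qquad\I x\ge0.$$
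It moves continuously from $\rho_0$ to $e^{2\pi\ii/3}$. The number $x^{k-1}(1+x)$ has
modulus $1$, and its argument goes from $0$ to $(2k-1)\pi/3=(2g-\frac13)\pi$. So the
argument takes the values $\pi,3\pi,\dots,(2g-1)\pi$ at $g$ different radii $\rho<1$.
Each gives a zero of $P$, and the claim applies.
\end{proof}

For $1\le t\le2$ and $\sigma>1$, put
$$\Phi(t,\sigma)=\sum\Big(\frac{m(m+n)}t+n^2\Big)^{-\sigma},$$
where $(m,n)$ runs over the primitive vectors up to sign, and define
\begin{equation}\label{kappa}
\kappa=\sup\{t\in[1,2]:\Phi(t,\sigma)<4\text{ for some }\sigma>1\}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{count}]
By Theorem \ref{main} and Corollary \ref{examples}(ii), all but finitely many forms
with a gap have type $(1,1)$ or a type with $k\ge2$. By \eqref{shape} they satisfy
$v^k\ll x^{1/2}$. So the number with $k\ge2$ is
$$\ll\sum_{2\le k\ll\log x}k\,x^{1/k}\ll x^{1/2}\log^2x.$$

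The forms of type $(1,1)$ are $am^2+amn+cn^2$ with $a<c$ coprime. Put $t=c/a$. The
condition $z\ge1$ means that $t^\sigma<2$. When it holds we have $M=2t^{-\sigma}-1$ and
\begin{equation}\label{phi}
\Phi(t,\sigma)=t^\sigma+2+t^\sigma R=4-t^\sigma(M-R).
\end{equation}
The first equality holds for all $t\le2$. Thus the hypothesis of Theorem \ref{tri}(i)
is equivalent to $t\le2$ and $\Phi(t,\sigma)<4$. In particular $\kappa\ge6/5$, by the
proof of Corollary \ref{examples}(i).

The function $\Phi$ is convex in the variable $1/t$. The three quantities $m(m+n)$,
$n(m+n)$ and $-mn$ have sum $Q_0$, and are permuted transitively by the automorphisms
of $Q_0$. So the derivative of $\Phi$ with respect to $1/t$ at $t=1$ is
$-\frac\sigma3\Phi(1,\sigma)<0$. It follows that $\Phi$ is strictly increasing in $t$.
Hence every form of type $(1,1)$ with $t<\kappa$ has a gap.

Now fix $\kappa'>\kappa$, and suppose that infinitely many forms of type $(1,1)$ with
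$t\ge\kappa'$ have a gap. By Theorem \ref{tri}(ii) and Proposition \ref{near}, the
corresponding pairs $(t,\sigma)$ eventually lie in the compact set $t\ge\kappa'$,
$\sigma\ge1+\delta$, $t^\sigma\le2$. Theorem \ref{tri}(ii) and \eqref{phi} show that
$\Phi\le4$ at a limit point. Decreasing $t$ slightly then contradicts \eqref{kappa}.

Finally, $|D|=a(4c-a)$. The region $0<a<c<\lambda a$, $a(4c-a)\le x$ has area
$$\int_1^\lambda\frac{x\,dt}{2(4t-1)}=\frac x8\log\frac{4\lambda-1}3,$$
and the number of coprime pairs in it is asymptotic to $6/\pi^2$ times this. We take
$\lambda=\kappa$ for the lower bound and $\lambda=\kappa'$ for the upper bound, and
let $\kappa'$ decrease to $\kappa$.
\end{proof}

\end{document}
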